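\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm d}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oPo}{\stackrel{p}{\longrightarrow}}
\newcommand{\oDo}{\stackrel{d}{\longrightarrow}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{\Large\bf An Elementary Proof of Bootstrap and Permutation Validity\\
for the Mann-Whitney Effect under Censoring and Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Summary}\end{center}
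\noindent
Dobler and Pauly showed that studentized bootstrap and permutation tests for the
Mann-Whitney effect are asymptotically exact for right-censored data with ties.
We prove their theorems without empirical processes, functional $\delta$-methods
or martingales. The Kaplan-Meier distribution is the law of the first uncensored
record in a sequence of draws from the data, and the waiting time for this record
has geometric tails. Up to a negligible error, the estimated effect and its
variance estimator are therefore $V$-statistics of polylogarithmic order. One
second moment bound then covers the original, the bootstrapped and the permuted
samples.

\medskip
\noindent{\bf Keywords:} Kaplan-Meier estimator; Permutation test; Pooled
bootstrap; Record values; $V$-statistic.

\section{Introduction}

Two independent survival times $T_1$ and $T_2$ can be compared through the
{\it Mann-Whitney effect}
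\[
 p=P(T_1>T_2)+\tfrac12P(T_1=T_2)
\]
or through its odds $w=p/(1-p)$, the {\it win ratio}. For censored samples,
\citet{efron67} estimated $p$ by plugging in Kaplan-Meier estimators. For
uncensored samples with ties, \citet{bm00} gave a studentized test of
$H_0^p:\{p=1/2\}$. \citet{dp18} admitted censoring and ties together. Their main
theorems state that the pooled bootstrap and the permutation distribution of the
studentized estimator approximate its null distribution, whatever the true value
of $p$ and even if the two groups have different survival and censoring laws.

Their proof draws on much of Sections~3.7 and~3.9 of \citet{vw96}. It needs
Donsker theorems for the ordinary, the bootstrap and the permutation empirical
process, uniform Hadamard differentiability of the Kaplan-Meier and Wilcoxon
functionals, and a conditional functional $\delta$-method. Later work on related
problems takes the same route; see \citet{ddp21}, \citet{md24} and \citet{lmb26}.
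A second route is the coupling and contiguity method of \citet{cr13,cr16} for
asymptotically linear estimators and $U$-statistics of fixed order. In a censored
problem it leaves the linear expansion and the consistency of the variance
estimator to be shown separately. For weighted logrank statistics there is also
the martingale approach of \citet{neuhaus93}.

The proof given here differs in three respects.
\begin{enumerate}
 \item No random function has to converge. We write the estimator as the average
 of one bounded kernel and bound a second moment by counting common indices.
 The probabilistic limit theorems we use are Lindeberg's theorem and the law of
 large numbers for Bernoulli variables.
 \item The three sampling schemes are treated together. The permutation case
 needs one extra observation: the kernel changes sign when the groups are swapped.
 \item The variance estimator is an average of the same kind, so its consistency
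 follows from the same bound.
\end{enumerate}

Several ingredients are classical. The record representation is a randomized
form of the redistribution-to-the-right algorithm of \citet{efron67}. It is close
to the risk set imputation of \citet{tmh02}, and the link between records and
hazard measures is well known \citep{shorrock72}. The function $\psi_j$ below is
the usual influence function of a Kaplan-Meier integral; cf.\ \citet{reid81}.
Counting common indices is the method of \citet{hoeffding48}, and kernels of
unbounded order appear in \citet{frees89}. Sign changes in moments of permuted
$U$-statistics are exploited by \citet{kbw22}. The last step of the proof uses a
coupling of \citet{hajek60}. Our contribution is to combine the record
representation with these second moment arguments, which removes the need for
any functional limit theory.

Section~\ref{sec:model} sets up the model and the record representation.
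Section~\ref{sec:stud} contains a limit theorem for studentized statistics, from
which Section~\ref{sec:res} obtains the resampling theorems. A discussion follows
in Section~\ref{sec:dis}, and all proofs are in Appendix~\ref{sec:proofs}.

\section{Model, estimators, and records}
\label{sec:model}

In group $j=1,2$, let $T_{j1},\dots,T_{jn_j}\in(0,K]$ be survival times,
truncated at a fixed $K>0$, with survival function $S_j=1-F_j$. Let
$C_{j1},\dots,C_{jn_j}>0$ be censoring times with survival function $G_j$. All
these variables are independent, and their laws may have atoms. We observe
$X_{ji}=T_{ji}\wedge C_{ji}$ and $\delta_{ji}=\one\{T_{ji}\le C_{ji}\}$. The pair
$(X_{ji},\delta_{ji})$ has a law $P_j$ on
\[
 \cX=\big((0,K)\times\{0,1\}\big)\cup\{(K,1)\},
\]
and $\wh P_j$ is the empirical law of group $j$. Put $n=n_1+n_2$,
$m=n_1\wedge n_2$ and $\nu=n_1n_2/n\in[m/2,m]$. Our assumptions are
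\begin{gather}
 S_j(K-)G_j(K-)>0\quad(j=1,2),\qquad S_1(K-)S_2(K-)<1, \label{eq:A}\\
 n\to\infty,\qquad 0<\liminf n_1/n\le\limsup n_1/n<1. \label{eq:B}
\end{gather}
For almost sure statements, the samples are initial segments of two infinite
sequences. We write $f_-$ for the left-continuous version of $f$,
$\Delta f=f-f_-$, $f^\pm=(f+f_-)/2$, $\|f\|$ for the supremum norm, and
$Qf=\int f\,\dd Q$. Monotone functions and their measures share a symbol.

Let $\cQ_\eps$, $0<\eps<1$, be the set of laws $Q$ on $\cX$ with
$Q\{(K,1)\}\ge\eps$. For such a law define
\[
 H(\dd u)=Q(\dd u\times\{1\}),\qquad y(u)=Q\{(x,\delta):x\ge u\},\qquad
 \Lambda(\dd u)=H(\dd u)/y(u),
\]
and let $S(t)=1-F(t)=e^{-\Lambda^c(t)}\prod_{u\le t}(1-\Delta\Lambda(u))$, where
$\Lambda^c$ is the continuous part of $\Lambda$. We use the standard fact that a
distribution on $(0,K]$ with hazard measure $\Lambda$ has this survival function
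\citep{gj90}. For $Q=P_j$ we have $\dd H=G_{j-}\dd F_j$ and $y=S_{j-}G_{j-}$, so
$S$ is the true survival function. For $Q=\wh P_j$ it is the Kaplan-Meier
estimator.

Given a pair $\bQ=(Q_1,Q_2)\in\cQ_\eps^2$, an index $j$ on these objects refers
to $Q_j$. With $l=3-j$, set
\begin{gather*}
 \theta(\bQ)=\int S_1^\pm\,\dd F_2,\qquad
 v_j(\bQ)=\iint\Gamma_j^{\pm\pm}\,\dd F_l\,\dd F_l,\qquad
 \sigma_n^2(\bQ)=\frac{n_2}{n}v_1(\bQ)+\frac{n_1}{n}v_2(\bQ),\\
 \Gamma_j(u,u')=S_j(u)S_j(u')\,\mu_j\big((0,u\wedge u']\big),\qquad
 \mu_j(\dd t)=\frac{\one\{t<K\}\,\Lambda_j(\dd t)}{(1-\Delta\Lambda_j(t))\,y_j(t)}.
\end{gather*}
Here $\pm\pm$ means that the operation $\pm$ is applied in both arguments. With
$\bP=(P_1,P_2)$ and $\wh\bP=(\wh P_1,\wh P_2)$ we have $p=\theta(\bP)$. The
estimators and the test statistic of \citet{dp18} are
\[
 \wh p=\theta(\wh\bP),\qquad \wh w=\frac{\wh p}{1-\wh p},\qquad
 \wh\sigma^2=\sigma_n^2(\wh\bP),\qquad
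 T_n(p)=\sqrt\nu\,\frac{\wh p-p}{\wh\sigma}.
\]
If a sample has no observation at $K$, or a denominator vanishes, any fixed
measurable convention may be used, the same one for original and resampled data.

\begin{rem}\rm
(a) Condition \eqref{eq:A} spells out what the theorems of \citet{dp18}
presuppose. Its first part says that $P(X_{j1}=K)>0$, as required by the
Kaplan-Meier limit theorem on which their proof rests. Without it the atom at $K$
is never observed, and $\wh p$ is in general inconsistent. The second part only
excludes that all survival times equal $K$, in which case $T_n$ is $0/0$.

(b) We refer to the arXiv version of their paper. There the factor
$1-\Delta\Lambda_j$ is missing from the display in Theorem~2.1, though it is
present in the proof and in $\wh\sigma^2$. Likewise, the displayed resampling
variances omit $\pm\pm$, which is needed because of the atom at $K$. As their text
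intends, we use the same statistic for original and resampled data.
\end{rem}

For a sequence $((x_i,\delta_i))_{i\ge1}$ in $\cX$, put $M_0=0$,
$M_i=\max(x_1,\dots,x_i)$ and
\[
 \tau=\inf\{i\ge1: x_i>M_{i-1},\ \delta_i=1\},\qquad \rho=x_\tau,
\]
with $\rho=K$ if $\tau=\infty$. Thus $\rho$ is the {\it first uncensored record}.
The strict inequality takes care of all ties.

\begin{lemma}\label{lem:rec}
If the sequence is i.i.d.\ with law $Q\in\cQ_\eps$, then $\rho$ has the survival
function $S$ associated with $Q$. Moreover, $S(K-)\ge\eps$.
\end{lemma}

Now let $\xi_j=(\xi_{ji})_{i\ge1}$, $j=1,2$, be independent i.i.d.\ sequences
with laws $Q_j$, and let $\xi=(\xi_1,\xi_2)$. The lemma gives
\begin{equation}\label{eq:h}
 \theta(\bQ)-\tfrac12=Eh(\xi),\qquad
 h(\xi)=\tfrac12\,\mathrm{sgn}\big(\rho(\xi_1)-\rho(\xi_2)\big).
\end{equation}
The function $h$ does not depend on $\bQ$. It is {\it antisymmetric}, that is,
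$h(\xi_2,\xi_1)=-h(\xi_1,\xi_2)$. For a bounded measurable function $f$ of $\xi$
we write
\[
 \bQ f=Ef(\xi),\qquad
 f_{ji}(z)=Ef(\xi\text{ with }\xi_{ji}\text{ replaced by }z)-\bQ f.
\]
The next lemma identifies $v_j$ as the variance of the projection of $h$.

\begin{lemma}\label{lem:proj}
Let $\bQ\in\cQ_\eps^2$. Then $\|h_{ji}\|\le(1-\eps)^{i-1}$, and
$\psi_j=\sum_{i\ge1}h_{ji}$ satisfies
\[
 \|\psi_j\|\le1/\eps,\qquad Q_j\psi_j=0,\qquad
 Q_j\psi_j^2=v_j(\bQ)\ge\tfrac14\eps^4H_j\big((0,K)\big).
\]
\end{lemma}

\section{Studentized statistics under two sampling schemes}
\label{sec:stud}

Consider samples $\zeta_{j1},\dots,\zeta_{jn_j}$, $j=1,2$, with empirical laws
$\wh\bQ=(\wh Q_1,\wh Q_2)$. They are generated from $\bQ$ in one of two ways.
\begin{itemize}
 \item[(I)] All $\zeta_{ji}$ are independent, and $\zeta_{ji}$ has law $Q_j$.
 \item[(P)] $Q_1=Q_2$ is the empirical law of a fixed list $z_1,\dots,z_n$, and
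 the $\zeta_{ji}$ are a uniformly random arrangement of this list.
\end{itemize}
A {\it kernel of order $k$} is a bounded measurable function $f$ of the first $k$
entries of $\xi_1$ and of $\xi_2$. Then $\wh\bQ f$ is a two-sample $V$-statistic.
Put $f_j=\sum_{i\le k}f_{ji}$, computed under $\bQ$, and let $\|\cdot\|_2$ be the
$L^2$-norm with respect to the law of the samples.

\begin{lemma}\label{lem:V}
There is an absolute constant $C$ such that the following holds for all kernels
$f$ of order $k\le\sqrt m$.

\noindent(a) Under (I) and under (P),
$\|\wh\bQ f-\bQ f\|_2\le Ck\|f\|/\sqrt m$.

\noindent(b) Under (I), and for antisymmetric $f$ also under (P),
\[
 \|\wh\bQ f-\bQ f-\wh Q_1f_1-\wh Q_2f_2\|_2\le Ck^3\|f\|/m.
\]
\end{lemma}

Only about $\log^2m$ entries of each sequence matter in \eqref{eq:h}. Applying
the lemma with this order yields the result from which everything else follows.

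\begin{prop}\label{prop:main}
Fix $\eps$ and let $m\to\infty$. Let $\bQ\in\cQ_\eps^2$, which may vary with $n$,
and let the samples follow (I) or (P). Then
$\sigma_n^2(\wh\bQ)-\sigma_n^2(\bQ)\oPo0$. If $\liminf\sigma_n^2(\bQ)>0$, then also
\[
 \sqrt\nu\;\frac{\theta(\wh\bQ)-\theta(\bQ)}{\sigma_n(\wh\bQ)}\oDo N(0,1).
\]
\end{prop}

The choice $\bQ=\bP$ recovers Theorem~2.1 and Lemma~3.1 of \citet{dp18}. Fix
$\alpha\in(0,1)$, let $z_\alpha$ be the $(1-\alpha)$-quantile of the standard
normal distribution function $\Phi$, and put
$\varphi_n=\one\{T_n(1/2)>z_\alpha\}$.

\begin{thm}\label{thm:clt}
Assume \eqref{eq:A} and \eqref{eq:B}. Then $T_n(p)\oDo N(0,1)$ and
\begin{equation}\label{eq:power}
 E\varphi_n\to\alpha\one\{p=1/2\}+\one\{p>1/2\}.
\end{equation}
If $n_1/n\to\kappa$, then $\wh\sigma^2\oPo\sigma^2=(1-\kappa)v_1(\bP)+\kappa v_2(\bP)$ and
\[
 \sqrt\nu(\wh p-p)\oDo N(0,\sigma^2),\qquad
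 \sqrt\nu(\wh w-w)\oDo N\big(0,\sigma^2/(1-p)^4\big).
\]
\end{thm}

\section{Resampling from the pooled data}
\label{sec:res}

Let $\bZ$ be the list of all $n$ observed pairs. Given $\bZ$, both resampling
methods are instances of Section~\ref{sec:stud}. Below, $P_{1/2}$ refers to any
fixed model that satisfies \eqref{eq:A} and has $p=1/2$. The two theorems are
Theorems~4.3 and~4.5 of \citet{dp18}, with almost sure convergence in place of
convergence in probability.

\subsection{Drawing with replacement: the pooled bootstrap}

Let $T_n^*$ be the statistic $T_n(1/2)$ computed from samples of sizes $n_1$ and
$n_2$ drawn with replacement from $\bZ$. Let $c_n^*$ be its conditional
$(1-\alpha)$-quantile and $\varphi_n^*=\one\{T_n(1/2)>c_n^*\}$.

\begin{thm}\label{thm:boot}
Assume \eqref{eq:A} and \eqref{eq:B}. For every value of $p$,
\[
 \sup_x\big|P(T_n^*\le x\mid\bZ)-P_{1/2}(T_n(1/2)\le x)\big|\to0
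 \quad\text{almost surely},
\]
and $E|\varphi_n^*-\varphi_n|\to0$. In particular, $\varphi_n^*$ satisfies
\eqref{eq:power}: it has asymptotic level $\alpha$ under $H_0^p$ and is
consistent against $p>1/2$.
\end{thm}

\subsection{Drawing without replacement: the permutation test}

Let $T_n^\pi$ be the statistic $T_n(1/2)$ computed after a uniformly random
permutation of $\bZ$, the first $n_1$ entries forming group~1. Define $c_n^\pi$
and $\varphi_n^\pi$ accordingly.

\begin{thm}\label{thm:perm}
Assume \eqref{eq:A} and \eqref{eq:B}. All conclusions of Theorem~\ref{thm:boot}
hold for $T_n^\pi$ and $\varphi_n^\pi$. If $S_1=S_2$ and $G_1=G_2$, then
$E\varphi_n^\pi\le\alpha$ for all sample sizes, with equality under the usual
randomization on $\{T_n(1/2)=c_n^\pi\}$.
\end{thm}

\section{Discussion}
\label{sec:dis}

Censoring enters the argument only through the record $\rho$ and the variance
formula in Lemma~\ref{lem:proj}. The rest is a statement about bounded kernels.
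Without censoring we have $\tau=1$, and $h$ is the ordinary centred Mann-Whitney
kernel.

The proof gives slightly more than the original theorems.
Proposition~\ref{prop:main} allows laws that change with $n$, so it covers local
alternatives. The balance condition in \eqref{eq:B} serves only to keep the
variance away from zero. If $S_j(K-)<1$ in both groups, it can be replaced by
$m\to\infty$. On the other hand, we do not reprove the functional limit theorems
for pooled and resampled Kaplan-Meier processes, which \citet{dp18} establish as
auxiliary results. They are not needed here.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
The first occurrence of $(K,1)$ is an uncensored record, so
$P(\tau>i)\le(1-\eps)^i$. Define
\[
 \gamma(\dd t)=\sum_{i\ge0}P(\tau>i,\ M_i\in\dd t),\qquad a(u)=\gamma\big([0,u)\big).
\]
Then $1\le a\le1/\eps$ on $(0,K]$. Split the event $\{\rho\in\dd u\}$ according to
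the value $i+1$ of $\tau$, and the event $\{\rho\ge u\}$ according to the first
index $i+1$ with $x_{i+1}\ge u$. In both cases the condition on the first $i$
draws is $\{\tau>i,\ M_i<u\}$. Hence
\begin{equation}\label{eq:a}
 P(\rho\in\dd u)=a(u)H(\dd u),\qquad P(\rho\ge u)=a(u)y(u).
\end{equation}
So $\rho$ has hazard measure $\dd H/y=\dd\Lambda$, and $S(K-)=a(K)y(K)\ge\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
The value of $h$ does not depend on $\xi_{ji}$ if $(K,1)$ occurs earlier in
$\xi_j$. As $|h|\le1/2$, this gives the bounds on $h_{ji}$ and $\psi_j$, and
clearly $Q_jh_{ji}=0$. For the variance, by antisymmetry it suffices to take
$j=1$, and we drop this index. Let $g=F_2^\pm$, so that
$E(h\mid\xi_1)=g(\rho)-1/2$. Put
\[
 \bar g(t)=\frac1{S(t)}\int_{(t,K]}g\,\dd F\quad(0\le t<K),\qquad \bar g(K)=g(K).
\]
The product rule $S_-\dd\bar g-\bar g\,\dd F=\dd(S\bar g)=-g\,\dd F$ shows that
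$\dd\bar g=-(g-\bar g)\,\dd\Lambda$.

Condition on the first $i$ draws, and suppose $\tau>i$ and $M_i=t$. Later draws
with $x\le t$ are irrelevant. The others are i.i.d.\ with law
$Q(\,\cdot\mid x>t)$, whose hazard measure is $\Lambda$ restricted to $(t,K]$. By
Lemma~\ref{lem:rec}, the conditional mean of $g(\rho)$ is $\bar g(t)$. Setting the
next draw equal to $(x,\delta)$ changes this mean only if $x>t$, and then it
becomes $\delta g(x)+(1-\delta)\bar g(x)$. If $\tau\le i$, the next draw has no
effect. Summing over $i$ and using Fubini's theorem,
\begin{align*}
 \psi(x,\delta)&=\int_{[0,x)}\big[\delta\,(g-\bar g)(x)+\bar g(x)-\bar g(t)\big]\,\gamma(\dd t)\\
 &=\delta\,a(x)(g-\bar g)(x)+\int_{(0,x]}a\,\dd\bar g\;=\;\delta\beta(x)-B(x),
\end{align*}
where $\beta=a(g-\bar g)$ and $B(x)=\int_{(0,x]}\beta\,\dd\Lambda$. Since
$B^2(x)=\int_{(0,x]}(2B-\beta\Delta\Lambda)\beta\,\dd\Lambda$ and
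$y\,\dd\Lambda=\dd H$,
\begin{equation}\label{eq:var}
 Q\psi^2=\int\big[\beta^2-2\beta B+(2B-\beta\Delta\Lambda)\beta\big]\,\dd H
 =\int\beta^2(1-\Delta\Lambda)\,\dd H.
\end{equation}

It remains to match this with $v_1$. For $s>t$ we have
$g(s)-g(t)=\frac12F_2([t,s))+\frac12F_2((t,s])$. Integrating over $s\in(t,K]$ with
respect to $F$ gives, for $t<K$,
\[
 S(t)(\bar g-g)(t)=b(t):=\frac12\int\big[S(u)\one\{t\le u\}+S(u-)\one\{t<u\}\big]\,F_2(\dd u).
\]
By \eqref{eq:a}, $a=S_-/y$. Hence $\beta=-b/((1-\Delta\Lambda)y)$ on $(0,K)$, and
$\beta(K)=0$. So \eqref{eq:var} equals $\int b^2\,\dd\mu$. Expanding the square
and integrating over $t$ first turns this into
$\iint\Gamma^{\pm\pm}\dd F_2\,\dd F_2=v_1$. Finally, on $(0,K)$ we have
$\mu\ge H$ and $b\ge\frac12S(K-)S_2(K-)\ge\eps^2/2$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Among $s$ draws with replacement from $N$ positions, a repetition has probability
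at most $s^2/(2N)$. Given that there is none, they are draws without replacement.
So the means of a function bounded by $1$ under the two kinds of sampling differ
by at most $s^2/N$. We use this twice.

First, call an ordered choice $I$ of $k$ distinct indices from each group a
{\it selection}, and let $Uf$ be the average of $f(\zeta_I)$ over all selections.
Then
\begin{equation}\label{eq:UV}
 |\wh\bQ f-Uf|\le2k^2\|f\|/m.
\end{equation}
Second, for two selections put $e_f(I,I')=E[f(\zeta_I)f(\zeta_{I'})]$. At most
$4k$ observations are involved, so
\begin{equation}\label{eq:IP}
 \text{the values of $e_f(I,I')$ under (P) and (I) differ by at most }16k^2\|f\|^2/m.
\end{equation}
Now $E(Uf)^2$ is the mean of $e_f(I,I')$ over independent uniform selections. Let
$D$ be the number of indices they share. A given entry of $I$ lies in $I'$ with
probability at most $k/m$, and two given entries do so with probability at most
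$(k/m)^2$. Therefore
\begin{equation}\label{eq:D}
 P(D\ge1)\le2k^2/m,\qquad P(D\ge2)\le2k^4/m^2.
\end{equation}

(a) We may assume $\bQ f=0$. Under (I), $e_f=0$ when $D=0$. By \eqref{eq:IP} and
\eqref{eq:D}, $E(Uf)^2\le18k^2\|f\|^2/m$ under both schemes. Now apply
\eqref{eq:UV}.

(b) The quantity to be bounded is $\wh\bQ r$ for the kernel
\[
 r(\xi)=f(\xi)-\bQ f-\sum_{j=1}^2\sum_{i=1}^kf_{ji}(\xi_{ji}),\qquad \|r\|\le6k\|f\|.
\]
Under (I), $r$ has conditional mean zero given any single argument, so $e_r=0$
when $D\le1$. Under (P), \eqref{eq:IP} thus gives $|e_r|\le16k^2\|r\|^2/m$ when
$D=1$. Moreover, $Q_1=Q_2$ and the antisymmetry of $f$ give $\bQ f=0$ and
$f_{2i}=-f_{1i}$, so $r$ is antisymmetric. If $D=0$, swapping the two halves of
$\zeta_I$ preserves the joint law of the samples, reverses the sign of
$r(\zeta_I)$ and leaves $r(\zeta_{I'})$ unchanged. Hence $e_r=0$ in this case
too. By \eqref{eq:D}, $E(Ur)^2\le34k^4\|r\|^2/m^2$ under both schemes, and
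\eqref{eq:UV} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
{\it Truncation.} Let $k=\lceil\log^2m\rceil$. Let $f$ be $h$ evaluated after all
entries beyond the $k$th in both sequences have been replaced by $(K,1)$. This is
an antisymmetric kernel of order $k$ with $\|f\|\le1/2$. It agrees with $h$
whenever both sequences contain $(K,1)$ among their first $k$ entries. Even with
one entry held fixed, this fails with probability at most $2(1-\eps)^{k-1}$.
Together with Lemma~\ref{lem:proj}, this gives
$\|\psi_j-f_j\|\le4k(1-\eps)^{k-1}+(1-\eps)^k/\eps$. Thus, uniformly in
$\bQ\in\cQ_\eps^2$,
\begin{equation}\label{eq:trunc}
 |\theta(\bQ)-\tfrac12-\bQ f|+\|\psi_j-f_j\|+|v_j(\bQ)-Q_jf_j^2|=o(1/m).
\end{equation}
The same holds on $\cQ_{\eps/2}^2$. By Lemma~\ref{lem:V}(a) for the indicators of
$(K,1)$, the pair $\wh\bQ$ belongs to this set with probability tending to one.

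{\it The variance.} Put
\[
 d_j(z,\xi)=\sum_{i\le k}\big[f(\xi\text{ with }\xi_{ji}\text{ replaced by }z)-f(\xi)\big],
\]
so that $|d_j|\le k$ and $f_j(z)=Ed_j(z,\xi)$. Let $\xi'$ consist of the entries
$k+1,\dots,2k$ of both sequences. Then $Q_jf_j^2=\bQ\tilde f$ for
\[
 \tilde f(\xi)=d_j(\xi_{j,2k+1},\xi)\,d_j(\xi_{j,2k+1},\xi').
\]
This kernel has order $2k+1$, is bounded by $k^2$ and does not depend on $\bQ$.
Applying \eqref{eq:trunc} at $\bQ$ and at $\wh\bQ$, and then
Lemma~\ref{lem:V}(a), we get $v_j(\wh\bQ)-v_j(\bQ)=O_P(k^3/\sqrt m)$. This proves
the first claim.

{\it The effect.} In the same way, \eqref{eq:trunc} and Lemma~\ref{lem:V}(b) give
\[
 \sqrt\nu\big(\theta(\wh\bQ)-\theta(\bQ)\big)=L+O_P(k^3/\sqrt m),\qquad
 L=\sqrt\nu\,(\wh Q_1\psi_1+\wh Q_2\psi_2).
\]
Write $\sigma_n=\sigma_n(\bQ)$. By Slutsky's lemma it remains to show
$L/\sigma_n\oDo N(0,1)$. Under (I), $L$ is a sum of independent centred variables
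that are uniformly $O(m^{-1/2})$. Its variance is $\sigma_n^2$ by
Lemma~\ref{lem:proj}, so Lindeberg's theorem applies.

Under (P) we have $\psi_2=-\psi_1$. The scores $s_i=\psi_1(z_i)$ are bounded by
$1/\eps$, sum to zero and have mean square $\sigma_n^2$. Hence
$L=\nu^{-1/2}\sum_{i\le n_1}s_{\pi(i)}$ for a uniform permutation $\pi$. Following
\citet{hajek60}, take $N\sim\mathrm{Bin}(n,n_1/n)$ independent of $\pi$ and put
$L'=\nu^{-1/2}\sum_{i\le N}s_{\pi(i)}$. The set $\{\pi(1),\dots,\pi(N)\}$ contains
each index independently with probability $n_1/n$. So $L'$ is distributed as
$\nu^{-1/2}\sum_is_i(J_i-n_1/n)$ with independent Bernoulli variables $J_i$. This
sum has variance $\sigma_n^2$, and Lindeberg's theorem applies again. Finally, the
$s_{\pi(i)}$ are centred with covariances $-\sigma_n^2/(n-1)\le0$, and
$\mathrm{Var}\,N=\nu$. Therefore
\[
 E(L-L')^2\le\nu^{-1}\sigma_n^2\,E|N-n_1|\le\nu^{-1/2}\sigma_n^2,
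\]
and $(L-L')/\sigma_n\oPo0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{eq:A}, $\bP\in\cQ_\eps^2$ for some $\eps$, and
$H_j((0,K))\ge G_j(K-)F_j(K-)>0$ for at least one $j$. Lemma~\ref{lem:proj} and
\eqref{eq:B} show that $\sigma_n^2(\bP)$ stays away from $0$ and $\infty$.
Proposition~\ref{prop:main} under (I) gives the limits of $T_n(p)$,
$\wh\sigma^2$ and $\sqrt\nu(\wh p-p)$. Since
$1-p\ge\frac12S_1(K-)S_2(K-)>0$, the limit for $\wh w$ follows by differentiating
$x\mapsto x/(1-x)$ at $p$. Lastly, $T_n(1/2)=T_n(p)+\sqrt\nu(p-1/2)/\wh\sigma$
tends in probability to $+\infty$ if $p>1/2$ and to $-\infty$ if $p<1/2$. This
gives \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:boot} and~\ref{thm:perm}]
Let $\bar Q=(n_1\wh P_1+n_2\wh P_2)/n$, and choose $\eps$ with
$\bP\in\cQ_{2\eps}^2$. By the strong law and \eqref{eq:B}, almost surely
$\bar Q\in\cQ_\eps$ for large $n$ and $\liminf\bar Q((0,K)\times\{1\})>0$. Fix
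such a data sequence and take $\bQ=(\bar Q,\bar Q)$. Then $\theta(\bQ)=1/2$ by
antisymmetry, and $\liminf\sigma_n^2(\bQ)>0$ by Lemma~\ref{lem:proj}. The
bootstrap is scheme (I) and the permutation is scheme (P). By
Proposition~\ref{prop:main}, the conditional distribution functions of $T_n^*$
and $T_n^\pi$ converge to $\Phi$, uniformly because $\Phi$ is continuous. By
Theorem~\ref{thm:clt}, so does $P_{1/2}(T_n(1/2)\le\cdot\,)$. This proves the
uniform approximation.

It also shows that $c_n\to z_\alpha$ almost surely for $c_n=c_n^*$ and
$c_n=c_n^\pi$. For every $\eta>0$, the resampling test can differ from
$\varphi_n$ only on
\[
 \{|c_n-z_\alpha|>\eta\}\cup\{|T_n(1/2)-z_\alpha|\le\eta\},
\]
with or without randomization. As $T_n(1/2)$ is either asymptotically standard
normal or divergent, the probability of this event tends to zero when
$n\to\infty$ and then $\eta\to0$. This proves the asymptotic equivalence.

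If $S_1=S_2$ and $G_1=G_2$, the entries of $\bZ$ are exchangeable, and $c_n^\pi$
does not depend on their order. Hence
$E\varphi_n^\pi=E\,P(T_n^\pi>c_n^\pi\mid\bZ)\le\alpha$. Equality holds if on
$\{T_n(1/2)=c_n^\pi\}$ one rejects with probability
$(\alpha-P(T_n^\pi>c_n^\pi\mid\bZ))/P(T_n^\pi=c_n^\pi\mid\bZ)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Brunner and Munzel(2000)]{bm00}
E.~Brunner and U.~Munzel. The nonparametric Behrens-Fisher problem: asymptotic
theory and a small-sample approximation. {\it Biom. J.}, 42:17--25, 2000.

\bibitem[Chung and Romano(2013)]{cr13}
E.~Chung and J.~P. Romano. Exact and asymptotically robust permutation tests.
{\it Ann. Statist.}, 41:484--507, 2013.

\bibitem[Chung and Romano(2016)]{cr16}
E.~Chung and J.~P. Romano. Asymptotically valid and exact permutation tests based
on two-sample $U$-statistics. {\it J. Statist. Plann. Inference}, 168:97--105, 2016.

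\bibitem[Ditzhaus et~al.(2021)]{ddp21}
M.~Ditzhaus, D.~Dobler, and M.~Pauly. Inferring median survival differences in
general factorial designs via permutation tests. {\it Stat. Methods Med. Res.},
30:875--891, 2021. arXiv:2006.14316.

\bibitem[Dobler and Pauly(2018)]{dp18}
D.~Dobler and M.~Pauly. Bootstrap- and permutation-based inference for the
Mann-Whitney effect for right-censored and tied data. {\it TEST}, 27:639--658,
2018. arXiv:1605.04729.

\bibitem[Efron(1967)]{efron67}
B.~Efron. The two sample problem with censored data. In {\it Proc. Fifth Berkeley
Symp. Math. Statist. Probab.}, volume~4, pages 831--853, 1967.

\bibitem[Frees(1989)]{frees89}
E.~W. Frees. Infinite order $U$-statistics. {\it Scand. J. Statist.}, 16:29--45, 1989.

\bibitem[Gill and Johansen(1990)]{gj90}
R.~D. Gill and S.~Johansen. A survey of product-integration with a view toward
application in survival analysis. {\it Ann. Statist.}, 18:1501--1555, 1990.

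\bibitem[H\'ajek(1960)]{hajek60}
J.~H\'ajek. Limiting distributions in simple random sampling from a finite
population. {\it Publ. Math. Inst. Hungar. Acad. Sci.}, 5:361--374, 1960.

\bibitem[Hoeffding(1948)]{hoeffding48}
W.~Hoeffding. A class of statistics with asymptotically normal distribution.
{\it Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem[Kim et~al.(2022)]{kbw22}
I.~Kim, S.~Balakrishnan, and L.~Wasserman. Minimax optimality of permutation
tests. {\it Ann. Statist.}, 50:225--251, 2022.

\bibitem[Langthaler et~al.(2026)]{lmb26}
P.~B. Langthaler, J.~Ma, and J.~Beck. Detecting early and late divergences in
survival curves using nonparametric effect measures. arXiv:2609.02596, 2026.

\bibitem[Munko and Dobler(2024)]{md24}
M.~Munko and D.~Dobler. Conditional delta-method for resampling empirical
processes in multiple sample problems. Preprint, 2024.

\bibitem[Neuhaus(1993)]{neuhaus93}
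G.~Neuhaus. Conditional rank tests for the two-sample problem under random
censorship. {\it Ann. Statist.}, 21:1760--1779, 1993.

\bibitem[Reid(1981)]{reid81}
N.~Reid. Influence functions for censored data. {\it Ann. Statist.}, 9:78--92, 1981.

\bibitem[Shorrock(1972)]{shorrock72}
R.~W. Shorrock. On record values and record times. {\it J. Appl. Probab.},
9:316--326, 1972.

\bibitem[Taylor et~al.(2002)]{tmh02}
J.~M.~G. Taylor, S.~Murray, and C.-H. Hsu. Survival estimation and testing via
multiple imputation. {\it Statist. Probab. Lett.}, 58:221--232, 2002.

\bibitem[van~der Vaart and Wellner(1996)]{vw96}
A.~W. van~der Vaart and J.~A. Wellner. {\it Weak Convergence and Empirical
Processes}. Springer, New York, 1996.

\end{thebibliography}

\end{document}
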